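\documentclass[a4paper,12pt]{article}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\title{A Short Proof of Minimal Self-Joinings for\\ Mixing Rank One Infinite Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

On a probability space, a mixing rank one transformation has trivial centralizer (D.~Ornstein \cite{O}) and even minimal self-joinings (J.L.~King \cite{K}). For an infinite measure these statements are due to V.V.~Ryzhikov and J.-P.~Thouvenot \cite{R11}, \cite{RT}. The proof in \cite{R11} represents a joining as a limit of weighted sums of truncated off-diagonal measures, finds a weight that survives in the limit, and recovers from it an off-diagonal component. A later route goes through the theorem that an ergodic joining is part of a weak limit of off-diagonal measures (\cite{R19}, see also \cite[\S3]{R20}). In this note no joining is represented as a limit, and there are no weights, truncated measures or subsequences. We remove the graphs of the powers $T^k$, $|k|\leq M$, from a rectangle and show by the pigeonhole principle that what is left has small measure. The block count behind this estimate comes from Ryzhikov's technique \cite{R93}, \cite{R11}. The shortening comes from applying it to a set that the first off-diagonal measures do not charge.

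\section{Rank one and mixing}

Let $T$ be an automorphism of a Lebesgue space $(X,\mu)$ with an infinite $\sigma$-finite measure. After discarding a null set, $X$ is a Borel subset of $\R$ and $T$ is a Borel bijection.

\medskip
{\bf Rank one.} This means that there are towers with disjoint {\it levels}
$$E_j,\ TE_j,\ \dots,\ T^{h_j}E_j,\qquad 0<\mu(E_j)<\infty,$$
such that for each set $A$ of finite measure, some unions $A_j$ of levels of the $j$-th tower satisfy $\mu(A\bigtriangleup A_j)\to 0$. The towers need not refine one another.

We use the ergodicity of such a $T$ in the following form: {\it an invariant measure $m\leq\mu$ is a multiple of $\mu$.} Indeed, the levels of one tower have equal $m$-measure, so for $0<\mu(A)<\infty$ the ratio
$$\frac{m(A)}{\mu(A)}=\lim_j\frac{m(A_j)}{\mu(A_j)}=\lim_j\frac{m(E_j)}{\mu(E_j)}$$
does not depend on $A$.

\medskip
{\bf Mixing.} This means that $\mu(T^kA\cap B)\to 0$ as $|k|\to\infty$ whenever $A$ and $B$ have finite measure. In particular, the periodic points form a null set.

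\section{Self-joinings are carried by the graphs of the powers}

A measure $\nu$ on $X\times X$ is a {\it self-joining} if it is preserved by $T\times T$ and both of its projections are $\mu$. Lifting $\mu$ to the graph
$$\Gamma_k=\{(x,T^kx):\ x\in X\}$$
gives the {\it off-diagonal} self-joining $\Delta^k$, with $\Delta^k(A\times B)=\mu(T^kA\cap B)$. The extreme points of the convex set of self-joinings are called {\it ergodic}. By a {\it rectangle} we mean a product of two sets of finite measure.

\medskip
{\bf THEOREM.} {\it Let $T$ be a mixing rank one transformation of an infinite measure space. Then every self-joining of $T$ has the form
$$\nu=\sum_{k\in\Z}c_k\Delta^k,\qquad c_k\geq 0,\quad \sum_k c_k=1.$$
In particular, every ergodic self-joining is one of the $\Delta^k$, that is, $T$ has minimal self-joinings.}

\medskip
{\bf COROLLARY.} {\it Every automorphism $S$ commuting with such a $T$ is a power of $T$.}

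\medskip
Proof of Corollary. The lift of $\mu$ to the graph of $S$ is a self-joining, so it dominates some $c_k\Delta^k$ with $c_k>0$. Then $\Delta^k$ is carried by the graph of $S$, that is, $S=T^k$ almost everywhere.

\medskip
{\bf LEMMA.} {\it If $T$ has rank one, $\nu$ is a self-joining of $T$, and $W$ is a countable union of rectangles, then}
$$\nu(W)\leq 2\sup_k\Delta^k(W).\eqno(1)$$

Proof of Lemma. First let $W$ be a union of {\it blocks} $T^aE_j\times T^bE_j$, where $0\leq a,b\leq h_j$ and $j$ is fixed. Sort all blocks into diagonals according to the value of $b-a$. Choose a diagonal $b-a=k$ containing the largest number, say $n$, of blocks of $W$. Each of these $n$ blocks has $\Delta^k$-measure $\mu(E_j)$. By invariance, every block has the same $\nu$-measure as the lowest block of its diagonal. The lowest blocks are disjoint and lie in $(E_j\times X)\cup(X\times E_j)$. Hence
$$\nu(W)\ \leq\ n\,\nu\bigl((E_j\times X)\cup(X\times E_j)\bigr)\ \leq\ 2n\mu(E_j)\ \leq\ 2\Delta^k(W).$$

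If $W$ is a finite union of rectangles, approximate their sides by unions of levels of the $j$-th tower. This changes $W$ only inside a set $(N_j\times X)\cup(X\times N_j)$ with $\mu(N_j)\to 0$. So $\nu(W)$ and all the $\Delta^k(W)$ change by at most $2\mu(N_j)$, and (1) follows. For a countable union, apply (1) to its finite subunions.

\medskip
Proof of Theorem. Fix a rectangle $A\times B$ and put
$$W=(A\times B)\setminus\bigcup_{|k|\leq M}\Gamma_k .$$
This is a countable union of rectangles. Indeed, the complement of $\Gamma_k$ is the union of the products $T^{-k}I\times J$, where $I,J$ are the traces on $X$ of disjoint rational intervals, and $W$ is the intersection of $A\times B$ with finitely many such complements. Since $\Delta^k(W)=0$ for $|k|\leq M$, the Lemma gives
$$\nu\Bigl((A\times B)\setminus\bigcup_{|k|\leq M}\Gamma_k\Bigr)\ \leq\ 2\sup_{|k|>M}\mu(T^kA\cap B).\eqno(2)$$
By mixing, the right side tends to $0$ as $M\to\infty$. Countably many rectangles cover $X\times X$, so $\nu$ is carried by $\bigcup_k\Gamma_k$.

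The graphs are invariant, and they meet only over the null set of periodic points. The restriction of $\nu$ to $\Gamma_k$ is the lift of its first projection, which is an invariant measure not exceeding $\mu$ and so equals some $c_k\mu$. Thus $\nu=\sum_k c_k\Delta^k$, and projecting gives $\sum_k c_k=1$. For an extreme point only one $c_k$ can be nonzero. This completes the proof.

\medskip
{\bf REMARK.} Inequality (2) uses neither mixing nor the infinity of $\mu$, so it also gives King's theorem on self-joinings of order two. Let $T$ be a rank one transformation of a non-atomic probability space, mixing in the usual sense. Then the right side of (2) tends to $2\mu(A)\mu(B)$. The restriction of $\nu$ to the complement of all the graphs is therefore an invariant measure not exceeding $2\,\mu\times\mu$. As $\mu\times\mu$ is ergodic, we obtain
$$\nu=c\,\mu\times\mu+\sum_k c_k\Delta^k .$$
The Choice Lemma, on which the joining proofs in \cite{R93} and (for flows) \cite{JRR} rest, is not needed.

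\begin{thebibliography}{9}

\bibitem{O} D.S. Ornstein, On the root problem in ergodic theory, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. II (1972), 347--356.

\bibitem{K} J.L. King, Joining-rank and the structure of finite rank mixing transformations, J. Analyse Math. 51 (1988), 182--227.

\bibitem{R11} V.V. Ryzhikov, On mixing rank one infinite transformations, arXiv:1106.4655.

\bibitem{RT} V.V. Ryzhikov, J.-P. Thouvenot, On the centralizer of an infinite mixing rank-one transformation, Funct. Anal. Appl. 49:3 (2015), 230--233.

\bibitem{R19} V.V. Ryzhikov, Weak closure of infinite actions of rank 1, joinings, and spectrum, Math. Notes 106:6 (2019), 957--965.

\bibitem{R20} V.V. Ryzhikov, Measure-preserving rank one transformations, Tr. Mosk. Mat. Obs. 81:2 (2020), 281--318; arXiv:2005.00449.

\bibitem{R93} V.V. Ryzhikov, Mixing, rank, and minimal self-joining of actions with an invariant measure, Russian Acad. Sci. Sb. Math. 75:2 (1993), 405--427.

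\bibitem{JRR} \'E. Janvresse, T. de la Rue, V. Ryzhikov, Around King's rank-one theorems: flows and $\Z^n$-actions, arXiv:1108.2767.

\end{thebibliography}

\end{document}
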